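\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\J}{\mathbf{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sl}{\mathbf{S}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Exp}{\mathrm{Exp}\,}

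\begin{document}

\title[Normal spaces and tubes of cotangent-lifted actions]{The symplectic normal space and the Hamiltonian tube of an arbitrary cotangent-lifted action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the symplectic normal space at every point of a cotangent bundle for the lift of any smooth Lie group action, with no properness or metric hypothesis. It has a canonical filtration, which splits equivariantly when the covector has compact stabilizer, but not in general. For compact stabilizers we extend this description to a Hamiltonian tube. The formula involves no differential equation for complex reductive groups, for $SE(2)$ and $SE(3)$, and for $U(n)$ at regular momenta, among other cases. We also prove that no algebraic formula covers all groups. There is a nilpotent group of dimension $22$ whose cotangent bundle has a point with no algebraic tube, and no bounded number of transcendental functions of one variable suffices for all nilpotent groups.
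\end{abstract}

\maketitle

\section{Introduction}

The Symplectic Slice Theorem \cite{Marle,GS,BL} identifies a neighborhood of an orbit of a proper Hamiltonian action with a model built from the stabilizer, the momentum $\mu$ and the symplectic normal space $N$. The identification is called a Hamiltonian tube. To use the theorem in mechanics one must compute $N$ and then the tube, and the general proof obtains the latter only by integrating a vector field.

For the lift to $T^*Q$ of a proper isometric action, Perlmutter, Rodr\'{\i}guez-Olmos and Sousa-Dias \cite[Theorem 6.1 and Corollary 6.1]{PRS} proved that $N\simeq N_\mu\oplus T^*B$. Here $N_\mu$ comes from the coadjoint orbit of $\mu$, and $B$ is a subspace of a linear slice in $Q$. Schmah \cite{Schmah} found this splitting in two special cases, and Huebschmann \cite{Hueb} studied slices over base points with compact stabilizer. Schmah also constructed the tube when $G_\mu=G$, and the authors of \cite{PRS} proposed extending her construction to all momenta. The closest result is that of Rodr\'{\i}guez-Olmos and Teixid\'o-Rom\'an \cite{RT}. For proper actions they reduce the tube to the implicit function theorem and a differential equation on $G$, which they solve for $SO(3)$ and $SL(2,\R)$. Free actions of $SO(3)$ had been treated by Schmah and Stoica, who remarked that they did not expect a construction valid for all groups \cite[Section 2.2]{SS}.

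This article has three aims: to remove the hypotheses on the action from the description of $N$, to remove the differential equation from the tube for large classes of groups, and to show that this cannot be done algebraically for every group.

We proceed as follows. Section \ref{secprelim} recalls the normal space and the model. In Section \ref{secN}, Theorem \ref{thmN} shows that for every smooth action $N$ has a canonical filtration with quotients $B^*$, $N_\mu$ and $B$. Corollary \ref{corN} deduces the splitting of \cite{PRS} whenever the stabilizer of the covector acts completely reducibly, and an example shows that it can fail otherwise. In Section \ref{sectube}, Theorem \ref{thmtube} gives a formula for a tube at any covector with compact stabilizer. It depends on one group-theoretic datum, which we call a generator. Section \ref{secindex} develops an invariant of one-forms in positive characteristic. We use it in Section \ref{secno} to prove Theorem \ref{thmno} and Corollary \ref{corno}, which exclude algebraic tubes for a family of nilpotent groups. Finally, Section \ref{seccases} gives generators in closed form in several cases.

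The main results are Theorems \ref{thmN}, \ref{thmtube} and \ref{thmno}, together with Proposition \ref{propcases}. Theorem \ref{thmno} confirms a precise form of the expectation of Schmah and Stoica. Two questions remain open here. We have no closed form for a general compact group at a general point. Also, our obstruction does not exclude a construction by quadratures whose number grows with the group.

\paragraph{{\bf Notation:}} Manifolds and actions are smooth and finite dimensional. We write $G_x$ for a stabilizer, $\xi\cdot x$ for an infinitesimal action, $\Exp$ for the group exponential and $A^\circ$ for an annihilator. The cotangent bundle $\tau:T^*Q\to Q$ has canonical one-form $\theta$, symplectic form $\w=-d\theta$ and momentum map $\langle\J(z),\xi\rangle=\langle z,\xi\cdot\tau(z)\rangle$. For $\mu\in\g^*$ we put $\w_\mu(\xi,\eta)=\langle\mu,[\xi,\eta]\rangle$. The kernel of this form is $\g_\mu$.

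\section{The symplectic normal space and Hamiltonian tubes}\label{secprelim}

Let $G$ act on $Q$, and fix $z\in T_x^*Q$. Throughout,
$$\mu=\J(z),\qquad H=G_x,\qquad K=G_z\subset H\cap G_\mu .$$
For $\xi,\eta\in\g$ and $v\in T_z(T^*Q)$ we have
\begin{equation}\label{basic}
\w(\xi\cdot z,v)=\langle T_z\J(v),\xi\rangle,\qquad
\w(\xi\cdot z,\eta\cdot z)=\langle\eta\cdot\mu,\xi\rangle=\w_\mu(\xi,\eta).
\end{equation}
The symplectic normal space is $N=\ker T_z\J/\g_\mu\cdot z$, with the form $\Omega$ induced by $\w$. It is a symplectic representation of $K$, with momentum map $\langle\J_N(v),\xi\rangle=\frac12\Omega(\xi\cdot v,v)$. None of this requires properness.

If $K$ is compact, choose a $K$-invariant splitting
\begin{equation}\label{split}
\g=\fk\oplus\fm\oplus\q,\qquad \g_\mu=\fk\oplus\fm ,
\end{equation}
and identify the dual of each summand with the annihilator of the others. The model is $\YY=G\times_K(\fm^*\times N)$, with the two-form $\w_\YY$ whose pullback to $G\times\fm^*\times N$ is
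\begin{equation}\label{model}
-d\langle\mu+\rho+\J_N(v),g^{-1}dg\rangle+\Omega,\qquad (g,\rho,v)\in G\times\fm^*\times N .
\end{equation}
A \emph{tube} at $z$ is a $G$-equivariant local diffeomorphism $\TT$ from an invariant neighborhood of $[e,0,0]$ to $T^*Q$, with $\TT[e,0,0]=z$ and $\TT^*\w=\w_\YY$.

Since $\theta$ is invariant, maps $g$ and $y$ from any manifold to $G$ and to $T^*Q$ satisfy
\begin{equation}\label{pull}
(g\cdot y)^*\theta-y^*\theta=\langle\J(y),g^{-1}dg\rangle=\langle\J(g\cdot y),dg\,g^{-1}\rangle .
\end{equation}
We also need the standard linear algebra behind the Witt--Artin decomposition.

\begin{lemma}\label{witt}
Let a group act linearly and symplectically on $(W,\w)$. Let $I$ be an invariant isotropic subspace that has an invariant complement. Then there is an invariant splitting $W=I\oplus I'\oplus W_0$ in which $I'$ is isotropic and is paired perfectly with $I$, $W_0=(I\oplus I')^\w$, and $I^\w=I\oplus W_0$.
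\end{lemma}

\begin{proof}
The symplectic orthogonal $A$ of an invariant complement of $I$ is an invariant complement of $I^\w$. Thus $\w$ pairs $A$ perfectly with $I$. Define $\phi:A\to I$ by $\w(a',\phi a)=\w(a',a)$ for all $a'\in A$. Then $I'=\{a-\frac12\phi a: a\in A\}$ is an invariant isotropic complement of $I^\w$. Hence $I\oplus I'$ is symplectic, and the rest follows.
\end{proof}

\section{The symplectic normal space of an arbitrary cotangent-lifted action}\label{secN}

In this section nothing is assumed about the action or the stabilizers. Put $\Sl=T_xQ/\g\cdot x$, so that $\Sl^*=(\g\cdot x)^\circ$. Identify the vertical subspace of $T_z(T^*Q)$ with $T_x^*Q$. A vertical vector $\beta$ satisfies
\begin{equation}\label{vertical}
\w(v,\beta)=\langle\beta,T_z\tau(v)\rangle,\qquad \langle T_z\J(\beta),\xi\rangle=\langle\beta,\xi\cdot x\rangle .
\end{equation}
So $T_z\J$ maps the vertical subspace onto $\h^\circ$, with kernel $\Sl^*$. A vector $\xi\cdot z$ is vertical exactly when $\xi\in\h$. With $\h_\mu=\h\cap\g_\mu$, this gives
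\begin{equation}\label{inter}
\Sl^*\cap\g_\mu\cdot z=\h_\mu\cdot z .
\end{equation}
Define
$$B=(\h_\mu\cdot z)^\circ\subset\Sl,\qquad
\h^\mu=\{\lambda\in\g:\w_\mu(\lambda,\h)=0\},\qquad
N_\mu=\h^\mu/(\h+\g_\mu).$$
Here $\h\subset\h^\mu$ because $\mu$ vanishes on $\h$. The form $-\w_\mu$ induces a symplectic form $\Xi$ on $N_\mu$. The space $N_\mu$ is the symplectic normal space at $\mu$ for the action of $H$ on the coadjoint orbit.

\begin{thm}\label{thmN}
For any smooth action of $G$ on $Q$ and any $z\in T^*Q$, the image $I$ of $\Sl^*$ in $N$ is a $K$-invariant isotropic subspace. There are canonical $K$-equivariant isomorphisms
$$I\simeq B^*,\qquad I^\Omega/I\simeq N_\mu,\qquad N/I^\Omega\simeq B .$$
The second is symplectic. The other two identify $\Omega:N/I^\Omega\times I\to\R$ with the duality pairing.
\end{thm}

\begin{proof}
Vertical vectors are mutually orthogonal, so $I$ is isotropic. By \eqref{inter}, $I=\Sl^*/\h_\mu\cdot z=B^*$.

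The map $T_z\tau$ induces a map $N\to\Sl$. By \eqref{vertical} its kernel is $I^\Omega$, and its image annihilates $\h_\mu\cdot z$. The image has dimension $\dim I=\dim B$, so it equals $B$. Formula \eqref{vertical} also gives the assertion about the pairing.

Consequently $I^\Omega$ consists of the classes of the vectors
$$v=\lambda\cdot z+\beta,\qquad \lambda\in\g,\quad\beta\text{ vertical},\quad T_z\J(\beta)=-\lambda\cdot\mu .$$
For a given $\lambda$, such a $\beta$ exists if and only if $\lambda\cdot\mu\in\h^\circ$, that is, $\lambda\in\h^\mu$. The class of $v$ determines $\lambda$ modulo $\h+\g_\mu$. We thus obtain a surjection $I^\Omega\to N_\mu$. Its kernel consists of the classes with a vertical representative, so it is $I$. If $v'=\lambda'\cdot z+\beta'$ is a second such vector, then \eqref{basic} and \eqref{vertical} give
$$\w(v,v')=\w(v,\beta')=\langle T_z\J(\beta'),\lambda\rangle=-\langle\lambda'\cdot\mu,\lambda\rangle=-\w_\mu(\lambda,\lambda').$$
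No choices were made, so all these maps are $K$-equivariant.
\end{proof}

\begin{cor}\label{corN}
The spaces $N$ and $N_\mu\oplus T^*B$ are always symplectomorphic, and have the same composition factors as $K$-modules. They are $K$-equivariantly symplectomorphic if $I$ has a $K$-invariant complement. This holds when $K$ acts completely reducibly on $N$, and in particular when $K$ is compact. In that case
$$\langle\J_N(\lambda,a,\beta),\xi\rangle=\tfrac12\,\Xi(\xi\cdot\lambda,\lambda)+\langle\beta,\xi\cdot a\rangle,\qquad\xi\in\fk .$$
\end{cor}

\begin{proof}
Apply Lemma \ref{witt} to $I\subset N$, for the trivial group or for $K$. By Theorem \ref{thmN}, $I'\oplus I\simeq T^*B$ and $W_0\simeq N_\mu$. The last formula is the definition of $\J_N$.
\end{proof}

\paragraph{{\bf Remarks:}}
\begin{enumerate}
\item For a proper action there is an $H$-invariant splitting $T_x^*Q=\h^\circ\oplus\Sl^*$. If $z=(\mu,\alpha)$ in it, then $\h_\mu\cdot z=\h_\mu\cdot\alpha$, and we recover the splitting of \cite[Corollary 6.1]{PRS}.
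\item The group $K$ can be compact when $H$ is not. An example is a timelike covector for the Poincar\'e group acting on Minkowski space.
\item The equivariant splitting is false in general. Let $\R$ act on $\R^2$ by $t\cdot(x_1,x_2)=(x_1,x_2+tx_1^2)$, and take $z=dx_2$ at the origin. Then $K=\R$, $N=T_z(T^*\R^2)$ and $N_\mu=0$, and $K$ acts trivially on $B=\R^2$. But the lift sends $p_1$ to $p_1-2tx_1p_2$, so $K$ acts nontrivially on $N$.
\end{enumerate}

\section{The Hamiltonian tube at a covector with compact stabilizer}\label{sectube}

Assume now that $K$ is compact, and fix a splitting \eqref{split}. Then $(\q,\w_\mu)$ is symplectic and $\g_\mu^*=\q^\circ$.

\begin{defn}\label{defgen}
A \emph{generator} consists of a $K$-invariant coisotropic subspace $\fu\subset\q$ and a smooth map $E(\nu,\zeta)$, from a neighborhood of $0$ in $\g_\mu^*\times\fu$ to $G$, such that
\begin{itemize}
\item[i)] $E(k\cdot\nu,k\cdot\zeta)=kE(\nu,\zeta)k^{-1}$ for $k\in K$,
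\item[ii)] $E(0,0)=e$ and $T_0E(\dot\nu,\dot\zeta)=\dot\zeta$,
\item[iii)] $d\langle\mu+\nu,dE\,E^{-1}\rangle=\zeta^*\w_\mu$, where $\w_\mu$ is viewed as a constant two-form.
\end{itemize}
\end{defn}

For $\fu=\q$ these conditions say that $(g,\nu,\zeta)\mapsto(gE,\mathrm{Ad}_E^*(\mu+\nu))$ is a simple $G$-tube in the sense of \cite{RT}; see also the Tube Condition of \cite{SS}. Simple $G$-tubes exist for every $\mu$, every compact $K\subset G_\mu$ and every invariant $\q$, by Moser's method \cite[Section 4.1]{RT}. So generators always exist. The gain from allowing a smaller $\fu$ is that one can often take $E=\Exp\zeta$.

Given a generator, apply Lemma \ref{witt} to the $\w_\mu$-orthogonal $\fn$ of $\fu$ in $\q$. We get invariant splittings
$$\fu=\fn\oplus\fw,\qquad\q=\fn\oplus\fw\oplus\fn',$$
where $\fn$ and $\fn'$ are isotropic and orthogonal to $\fw$. By \eqref{basic}, $\q\cdot z$ is symplectic and $\fm\cdot z$ is an isotropic subspace of $(\q\cdot z)^\w$. The same lemma gives
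$$(\q\cdot z)^\w=\fm\cdot z\oplus M\oplus V ,$$
with $M$ isotropic and orthogonal to $V$. Moreover $T_z\J:M\to\fm^*$ is an isomorphism, and $\ker T_z\J=\fm\cdot z\oplus V$. We identify $V$ with $N\simeq N_\mu\oplus T^*B$.

Next let $\psi:T_xQ\to Q$ be a $K$-equivariant local diffeomorphism with $\psi(0)=x$ and $T_0\psi=\mathrm{id}$. One may take the inverse of a chart averaged over $K$. For $(a,\beta)\in T_xQ\oplus T_x^*Q$ put
$$\chi_0(a,\beta)=(z+\beta)\circ(T_a\psi)^{-1},\qquad\chi=\chi_0\circ(T_0\chi_0)^{-1}.$$
The map $\chi_0$ is a translation followed by a cotangent lift. Hence $\chi:T_z(T^*Q)\to T^*Q$ is a $K$-equivariant local symplectomorphism with $\chi(0)=z$ and $T_0\chi=\mathrm{id}$.

\begin{thm}\label{thmtube}
Let $G$ act smoothly on $Q$, let $z\in T^*Q$ have compact stabilizer, and let $(\fu,E)$ be a generator. For small $(\rho,v)\in\fm^*\times V$ there is a unique small
$$(\kappa,n,w,n',b)\in\fk^*\times\fn\times\fw\times\fn'\times M$$
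such that the point
\begin{equation}\label{sigma}
\sigma(\rho,v)=E(\rho+\kappa,\,n+w)\cdot\chi\big((n'+w)\cdot z+b+v\big)
\end{equation}
has momentum $\mu+\rho+\kappa$. This solution has $\kappa=\J_N(v)$, and
$$\TT[g,\rho,v]=g\cdot\sigma(\rho,v)$$
is a tube at $z$. If $G$ acts properly on some invariant neighborhood of $z$ in $T^*Q$, then $\TT$ is injective on an invariant neighborhood of $[e,0,0]$.
\end{thm}

\begin{proof}
By ii), the linear part of the right side of \eqref{sigma} is $(n+2w+n')\cdot z+b+v$. The equation $\J(\sigma)-\mu-\rho-\kappa=0$ therefore has linear part
$$(n+2w+n')\cdot\mu+\big(T_z\J(b)-\rho\big)-\kappa\ \in\ \q^*\oplus\fm^*\oplus\fk^* .$$
This is invertible in the five unknowns. The implicit function theorem gives a unique smooth solution, and uniqueness makes $\sigma$ equivariant under $K$. We also see that $T_0\sigma$ is an isomorphism onto $M\oplus V$, which is a complement of $\g\cdot z$. So $\TT$ is a well-defined equivariant local diffeomorphism.

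Write $\sigma=E\cdot y$ as in \eqref{sigma}, and regard all the variables as functions of $(\rho,v)$. Since $\chi$ is symplectic, \eqref{basic} and the orthogonality relations above give
$$y^*\w=w^*\w_\mu+v^*\Omega .$$
Since $\J(\sigma)=\mu+\rho+\kappa$, formula \eqref{pull} and iii) give
$$\sigma^*\w=y^*\w-(n+w)^*\w_\mu=v^*\Omega ,$$
where the last step uses $\w_\mu(\fn,\fu)=0$. Contract this identity with the vector field generated by $\xi\in\fk$. By equivariance we get $d\langle\kappa,\xi\rangle=d\langle\J_N(v),\xi\rangle$. Both functions vanish at the origin, so $\kappa=\J_N(v)$. Now \eqref{pull} shows that $(g\cdot\sigma)^*\w$ is the form \eqref{model}.

Finally, suppose that the action is proper near $z$ and that injectivity fails. There are then $s_i,s_i'\to0$ in $\fm^*\times V$ and $g_i\in G$ with $g_i\cdot\sigma(s_i)=\sigma(s_i')$ and $[g_i,s_i]\ne[e,s_i']$. A subsequence of $(g_i)$ converges to an element of $K$. Along it both points tend to $[e,0,0]$, near which $\TT$ is injective. This is a contradiction.
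\end{proof}

\paragraph{{\bf Remark:}} No slice in $Q$ is used, which is why properness on $Q$ can be dropped. The tube of \cite{RT} also puts $\tau$ in a normal form. We do not claim this for \eqref{sigma}.

\section{The index of a one-form}\label{secindex}

An algebraic symplectic form may lack algebraic Darboux coordinates simply because it has no algebraic primitive; see Beilinson's examples in \cite[Section 5.3]{BG}. The forms we shall meet have polynomial primitives, so we need a finer obstruction. We find it in the Brauer group after reduction modulo a prime. Brauer classes of one-forms are familiar from the theory of differential operators in positive characteristic; see for example \cite{KT}.

Let $\FF=\overline{\FF}_p$ and let $L$ be a finitely generated field over $\FF$. For $f,g\in L$, let $A(f,g)$ be the central simple $L$-algebra of degree $p$ with generators $\xi,y$ and relations
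$$\xi y-y\xi=1,\qquad\xi^p=f,\qquad y^p=g .$$
For $g\neq0$ it is the cyclic algebra $[fg,g)$, with standard generators $y\xi$ and $y$. We use the following part of a theorem of Kato \cite[Section 9.2]{GiSz}. There is an additive map $\eta\mapsto[\eta]$ from $\Omega^1_L$ to the Brauer group of $L$ with
\begin{equation}\label{kato}
[f\,dg]=[A(f,g)],\qquad[df]=0,\qquad[a^p\,db/b]=[a\,db/b].
\end{equation}
This map commutes with field extensions. The Cartier operator $C$ is the inverse of the isomorphism $a\,db/b\mapsto a^p\,db/b$ from $\Omega^1_L$ to closed forms modulo exact ones. So \eqref{kato} gives $[C\eta]=[\eta]$ for closed $\eta$.

\begin{defn}
For $\eta\in\Omega^1_L$, the integer $\iota(\eta)$ is defined by requiring that the division algebra in the class $[\eta]$ have degree $p^{\iota(\eta)}$.
\end{defn}

\begin{lemma}\label{rules}
The following hold.
\begin{enumerate}
\item $\iota(\eta+\eta')\le\iota(\eta)+\iota(\eta')$ and $\iota(f\,dg)\le1$.
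\item A finite extension of $L$ of degree prime to $p$ does not change $\iota$.
\item If $\eta$ is a polynomial form on an affine space, setting one variable equal to a constant does not increase $\iota$.
\item Let $\eta$ be a rational form in independent variables, one of which is $u$, and let $a$ be a new variable. If $\eta'$ is obtained from $\eta$ by substituting $u=s^p$, then $\iota(a\,du+\eta)=1+\iota(\eta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are standard properties of the index of a central simple algebra \cite[Section 4.5]{GiSz}.

For (3), write $\eta=\sum f_i\,dg_i$ with polynomials $f_i,g_i$. Form $\mathcal A=\bigotimes A(f_i,g_i)$ over the local ring of the hyperplane, which is a discrete valuation ring. The two fibers of $\mathcal A$ are central simple of the same degree $\delta$. They represent the classes of $\eta$ and of its restriction. A simple module of the generic fiber has dimension $\delta p^{\iota(\eta)}$, and a nonzero vector in it generates an $\mathcal A$-lattice. Reducing the lattice gives a module of the same dimension over the special fiber. The index of that fiber therefore divides $p^{\iota(\eta)}$.

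For (4), let $L$ be the field generated by the variables of $\eta$, and let $L'=L(s)$. Let $\partial$ be the $L$-derivation of $L'$ with $\partial s=1$. In the skew polynomial ring $R=L'[\xi;\partial]$ the element $a=\xi^p$ is central, and $R\otimes_{L[a]}L(a)=A(a,u)$. Let $A$ represent $[\eta]$, and write $A\otimes_LL'=M_c(\Delta)$ with $\Delta$ a division algebra. Thus $\deg\Delta=p^{\iota(\eta')}$. Every derivation of $M_c(\Delta)$, in particular $1\otimes\partial$, is the sum of an inner derivation $[b,\cdot\,]$ and the entrywise extension of a derivation $\partial'$ of $\Delta$. Hence
$$A\otimes_LR=M_c\big(\Delta[\xi-b;\partial']\big).$$
The ring $\Delta[\xi-b;\partial']$ is a domain. After inverting the nonzero elements of $L[a]$ it becomes a finite dimensional domain over $L(a)$, hence a division algebra. So $A\otimes A(a,u)$ has index $p\deg A/c=p\deg\Delta$.
\end{proof}

The next example is a polynomial variant of the products of cyclic algebras considered by Chapman \cite{Chap}. The phenomenon we borrow is that in characteristic $p$ the number $\iota$ can exceed half the number of variables.

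\begin{lemma}\label{blocks}
For $c\in\FF\setminus\{0\}$ and $3\ell$ independent variables $X_i,Y_i,Z_i$,
$$\iota\Big(\sum_{i=1}^\ell\big(cZ_i\,d(X_iY_i)+X_i\,dY_i\big)\Big)=2\ell .$$
\end{lemma}

\begin{proof}
With $U_i=X_iY_i$ the form is $\sum(cZ_i\,dU_i+U_i\,dY_i/Y_i)$. Apply Lemma \ref{rules}(4) to each pair $(cZ_i,U_i)$, writing $U_i=W_i^p$. Using \eqref{kato} as well, we find that the left side equals
$$\ell+\iota\Big(\sum W_i^p\,dY_i/Y_i\Big)=\ell+\iota\Big(\sum(W_i/Y_i)\,dY_i\Big).$$
The same lemma, applied to the pairs $(W_i/Y_i,Y_i)$, shows that the last term is $\ell$.
\end{proof}

We now pass to characteristic zero. An irreducible complex variety, together with finitely many rational functions and forms, is defined over a finitely generated subring $R\subset\CC$. A \emph{reduction} is the base change along a homomorphism $R\to\overline{\FF}_p$. Every such $R$ has a homomorphism of this kind for some $p$. We say that a property holds for \emph{almost all} reductions if it holds for all of them after finitely many elements are adjoined to $R$.

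For almost all reductions $p$ exceeds any given bound. Almost all reductions also preserve integrality, smoothness, normal crossings and the degree of a generically finite map \cite[\S\S 8, 9 and 17.7]{EGA}. On a projective variety they commute with taking global sections of a given vector bundle.

\begin{prop}\label{bound}
Let $\eta$ be a rational one-form on an irreducible complex variety $\ZZ$. Suppose that $d\eta=\sum_{i=1}^Ddf_i\wedge dg_i$ for rational functions $f_i,g_i$. Then $\iota(\eta)\le D$ for almost all reductions.
\end{prop}

\begin{proof}
Subtract $\sum f_i\,dg_i$. By Lemma \ref{rules}(1), it suffices to show that $[\eta]=0$ in almost all reductions when $\eta$ is closed.

By resolution of singularities, assume that $\ZZ$ is smooth and projective, and that the poles of $\eta$ lie on a simple normal crossing divisor $\Sigma$. On such a complex variety, every global form with logarithmic poles along $\Sigma$ is closed \cite[3.2.14]{Del}. So for almost all reductions the finite dimensional space
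$$\mathcal L=H^0\big(\ZZ_\FF,\Omega^1(\log\Sigma)\big)$$
consists of closed forms. We may also assume that $p$ exceeds the orders of the poles of $\eta$.

In formal coordinates $t_i$ adapted to $\Sigma$, the Cartier operator acts on closed forms by
$$C\Big(\sum_{a,i}c_{a,i}\,t^a\frac{dt_i}{t_i}\Big)=\sum_{a,i}c_{pa,i}^{1/p}\,t^a\frac{dt_i}{t_i}.$$
Thus $C\mathcal L\subset\mathcal L$. All exponents occurring in $\eta$ exceed $-p$, so $C\eta\in\mathcal L$ too.

The $p^{-1}$-linear map $C$ splits $\mathcal L$ into a subspace on which it is nilpotent and a subspace with a basis of fixed vectors. Since $\FF$ is algebraically closed, $1-C$ is surjective on both. Write $C\eta=\zeta-C\zeta$ with $\zeta\in\mathcal L$. Then $[\eta]=[C\eta]=[\zeta]-[C\zeta]=0$.
\end{proof}

\section{Cotangent-lifted actions without algebraic tubes}\label{secno}

Let $\ell$ be a positive even integer and let $m=3\ell$. Group the coordinates of $\R^m$ in triples $(X_i,Y_i,Z_i)=(x_{3i-2},x_{3i-1},x_{3i})$, and put
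$$\gamma_0=\sum_{i=1}^\ell Z_i\,d(X_iY_i),\qquad\gamma_{ij}=x_i\,dx_j\quad(1\le i<j\le m).$$
Write $d\gamma_0=\sum_{i<j}c_{ij}\,dx_i\wedge dx_j$. The $c_{ij}$ are linear functions of $x$. On the affine space with coordinates $x_i,a_{ij},a_0$, consider the coframe
$$dx_i,\qquad\alpha_{ij}=da_{ij}+\gamma_{ij},\qquad\alpha_0=da_0+\gamma_0-\sum c_{ij}\alpha_{ij}.$$
Its structure equations have constant coefficients:
$$d\alpha_{ij}=dx_i\wedge dx_j,\qquad d\alpha_0=-\sum dc_{ij}\wedge\alpha_{ij}.$$
The dual vector fields thus span a three-step nilpotent Lie algebra. They are triangular, hence complete. So the affine space is a Lie group $G_\ell$, with identity $0$, for which the coframe is left invariant. Its dimension is $D=m+\binom m2+1$. The dilations with weights $1,2,3$ on $x_i,a_{ij},a_0$ are automorphisms. The group law, the exponential and the logarithm are smooth and commute with these dilations, so they are polynomial.

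Let $G=G_\ell$ act on $Q=G_\ell$ by left translations. This action is free and proper. Identify $\g^*$ with the left invariant one-forms, and take
$$z=\mu=\alpha_{12}+\alpha_{34}+\dots+\alpha_{m-1,m}\in T_e^*G .$$
Then $\g_\mu$ is the common kernel of the $dx_i$, and $\dim N=m$ by Theorem \ref{thmN}. For any complement $\q$ of $\g_\mu$, the model $\YY=G\times\q^\circ\times N$ and the bundle $T^*G$ are real affine spaces of dimension $2D$. Let $t$ be the function on $\YY$ that gives the coefficient of $\alpha_0$ in $\rho\in\q^\circ$.

\begin{lemma}\label{coords}
Let $\mathcal I$ consist of the index $0$, the pairs $ij$, and $m/2$ further indices $\epsilon$, for which we put $\gamma_\epsilon=0$. For every choice of $\q$ there are global polynomial coordinates $x_1,\dots,x_m$ and $(\nu_\epsilon,a_\epsilon)_{\epsilon\in\mathcal I}$ on $\YY$, with $\nu_0=t$, such that
$$\w_\YY=-d\Theta,\qquad\Theta=\sum_{\epsilon\in\mathcal I}\nu_\epsilon\,(da_\epsilon+\gamma_\epsilon).$$
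Moreover $D=|\mathcal I|+3\ell/2$.
\end{lemma}

\begin{proof}
The space $\q^\circ$ is a complement of the span of the $dx_i$. It has a basis $\alpha'_{ij}=\alpha_{ij}+dl_{ij}$, $\alpha_0+dl_0$, where the $l$'s are linear functions of $x$. In suitable affine coordinates $b_{ij},t$ on $\q^\circ$, and up to an exact form, $\langle\mu+\rho,g^{-1}dg\rangle$ equals
$$\sum b_{ij}\alpha'_{ij}+t\Big(da_0+dl_0+\gamma_0-\sum c_{ij}\alpha'_{ij}+\sum c_{ij}\,dl_{ij}\Big).$$
The differential of $\sum c_{ij}\,dl_{ij}$ is a constant two-form in $x$. Hence $\sum c_{ij}\,dl_{ij}=\sum e_{ij}\alpha'_{ij}+dh$, with constants $e_{ij}$ and a polynomial $h$ in $x$ and the $a_{ij}$. Put $\nu_{ij}=b_{ij}-tc_{ij}+te_{ij}$. Replace $a_{ij}$ by $a_{ij}+l_{ij}$, and $a_0$ by $a_0+l_0+h$. This triangular change of coordinates gives the terms of $\Theta$ indexed by $0$ and by the pairs. Linear Darboux coordinates on $N$ give the others.
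\end{proof}

\begin{thm}\label{thmno}
Let $\q$ be any complement of $\g_\mu$. Let $\Phi$ be any smooth map from an open subset of $\YY$ to $T^*G_\ell$ with $\Phi^*\w=\w_\YY$. Then every semialgebraic subset of the graph of $\Phi$ on which $t\ne0$ has dimension at most $\dim\YY-\ell/10$.
\end{thm}

\begin{proof}
Suppose that such a subset has dimension $2D-r$. It contains a connected semialgebraic analytic submanifold $\Gamma$ of the same dimension. The complex Zariski closure $\ZZ$ of $\Gamma$ is irreducible of dimension $2D-r$. Since $\Gamma$ projects injectively to $\YY$, its image also has dimension $2D-r$. For these facts see \cite[Sections 2.8, 2.9 and 8.4]{BCR}. So the coordinates of $\YY$ contain a transcendence basis of $\CC(\ZZ)$.

Write $\theta=\sum_{i=1}^Df_i\,dg_i$ in the canonical coordinates of $T^*G$. Then $d\Theta=\sum df_i\wedge dg_i$ on $\Gamma$. This also holds on $\ZZ$, because $\Gamma$ is Zariski dense and $T\Gamma\otimes\CC=T\ZZ$ at the points of $\Gamma$ where $\ZZ$ is smooth. By Proposition \ref{bound}, for almost all reductions,
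\begin{equation}\label{upper}
\iota(\Theta|_\ZZ)\le D=|\mathcal I|+3\ell/2 .
\end{equation}

To obtain a lower bound we choose a transcendence basis. Go through $t,x_1,\dots,x_m$ in this order. Call a coordinate \emph{free} if on $\ZZ$ it is transcendental over the preceding ones, and \emph{bound} otherwise. Whenever $i<j$, $x_i$ is bound and $x_j$ is free, replace $a_{ij}$ by $a_{ij}+x_ix_j$ and $\gamma_{ij}$ by $-x_j\,dx_i$. This leaves $\Theta$ unchanged. Now every $\gamma_{ij}$ that contains a bound coordinate is a multiple of the differential of a bound coordinate. Continue through the remaining $\nu_\epsilon$ and $a_\epsilon$. At the end the free coordinates form a transcendence basis, and exactly $r$ coordinates are bound. If $t$ is bound, it is a nonzero constant, and it stays nonzero in almost all reductions.

The form $\Theta$ is the sum of the terms
$$\nu_\epsilon\,da_\epsilon,\qquad\nu_{ij}\gamma_{ij},\qquad tZ_i\,d(X_iY_i).$$
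Let $\Theta''$ be the sum of the terms containing a bound coordinate other than $t$, and put $\Theta'=\Theta-\Theta''$. A bound $a_\epsilon$ occurs in one term, and a bound $\nu_\epsilon\ne t$ in at most two. To a bound $x_j$ we assign one term of the third kind, and those terms of the second kind that are multiples of $dx_j$. The latter add up to a single form $f\,dx_j$. This accounts for all of $\Theta''$, which is therefore a sum of at most $2r$ forms $f\,dg$.

The form $\Theta'$ is polynomial in the free coordinates. For almost all reductions, the function field of $\ZZ$ has degree less than $p$ over the rational field that they generate. Lemma \ref{rules}(1) and (2) give
\begin{equation}\label{middle}
\iota(\Theta')\le\iota(\Theta|_\ZZ)+2r ,
\end{equation}
where the left side is computed over that rational field.

For at least $|\mathcal I|-r$ indices, both $\nu_\epsilon$ and $a_\epsilon$ are free. Such an $a_\epsilon$ occurs in $\Theta'$ only in the term $\nu_\epsilon\,da_\epsilon$, which equals $-a_\epsilon\,d\nu_\epsilon$ up to an exact form. By Lemma \ref{rules}(4), deleting this term and substituting $\nu_\epsilon=s_\epsilon^p$ in the others lowers $\iota$ by exactly one. Do this for all these indices. The result is still a polynomial form.

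Call the $i$th triple \emph{intact} if $X_i$, $Y_i$, $Z_i$ and the coefficient $\nu_{3i-2,3i-1}$ of $X_i\,dY_i$ are all free. At least $\ell-r$ triples are intact. Specialize the variables so that these coefficients of the intact triples become $1$, as does $t$ if it is free. Set all other variables outside the intact triples equal to $0$. What remains is the form of Lemma \ref{blocks} on the intact triples. By Lemma \ref{rules}(3),
$$\iota(\Theta')\ge(|\mathcal I|-r)+2(\ell-r).$$
Together with \eqref{upper} and \eqref{middle}, this gives $5r\ge\ell/2$.
\end{proof}

To interpret the theorem we say precisely what a formula is.

\begin{defn}\label{defformula}
A smooth map $\Phi$ between open subsets of affine spaces has a \emph{formula with $r$ transcendental arguments} if there are a ball $O$ in its domain, a smooth map $u:O\to\R^r$, an arbitrary map $\varphi:\R^r\to\R^{r'}$ and a semialgebraic set $\mathcal S$ such that, for $y\in O$,
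$$(y,y',c,\varphi(c))\in\mathcal S\iff y'=\Phi(y)\text{ and }c=u(y).$$
\end{defn}

This covers every map built from finitely many smooth semialgebraic maps, uses of the implicit function theorem, and evaluations of arbitrary smooth functions with $r$ real arguments in total. Indeed, let $c$ list those arguments and $\varphi(c)$ the values. Let $\mathcal S$ be given by the remaining equations, restricted to a box in which the solution is unique, with the auxiliary variables eliminated by the Tarski--Seidenberg theorem. On $G_\ell$ the group operations, exponential, logarithm and coadjoint action are polynomial, so they may be used freely.

\begin{cor}\label{corno}
If $\ell>10r$, no tube at $\mu\in T_e^*G_\ell$ has a formula with $r$ transcendental arguments, whichever splitting \eqref{split} is used. In particular, for $\ell=2$, when the group has dimension $22$, no tube at $\mu$ is semialgebraic on any nonempty open set.
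\end{cor}

\begin{proof}
Shrink $O$ so that $t\ne0$ and $u$ has constant rank on it. A nonempty level set $u^{-1}(c)$ has codimension at most $r$. With $c$ and $\varphi(c)$ held fixed, Definition \ref{defformula} shows that the graph of the tube over this level set is semialgebraic. This contradicts Theorem \ref{thmno}.
\end{proof}

\paragraph{{\bf Remark:}} Equivariance was not used. For $\ell=2$ the form $\w_\YY$ is polynomial and exact, yet it has algebraic Darboux coordinates near no point.

\section{Particular cases of the Hamiltonian tube}\label{seccases}

We finish with cases in which a generator can be written down. In them the tube of Theorem \ref{thmtube} requires no differential equation, for any manifold $Q$. If $\g$ is reductive, let $\hat\mu\in[\g,\g]$ represent the restriction of $\mu$ to $[\g,\g]$ through the Killing form.

\begin{prop}\label{propcases}
Let $K\subset G_\mu$ be compact. For a suitable $\q$ there is a generator in closed form in each of the following cases:
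\begin{itemize}
\item[a)] $\g_\mu=\g$,
\item[b)] $\g$ is reductive, and either $G$ is a complex Lie group or $\ad_{\hat\mu}$ has no nonzero purely imaginary eigenvalue,
\item[c)] $G=U(n)$ or $SU(n)$, and $\mu$ is regular,
\item[d)] $G$ is compact and connected, $\mu$ is regular and $K$ is central,
\item[e)] $G=SE(2)$ or $SE(3)$.
\end{itemize}
\end{prop}

The proof occupies the following subsections. Most cases rest on one observation.

\begin{lemma}\label{sub}
Let $\fu$ be a $K$-invariant subalgebra with $\fu\cap\g_\mu=0$. Suppose that a subspace $\fn$ satisfies
$$[\fu,\fu]\subset\fn\subset\fu,\qquad\w_\mu(\fu,\fn)=0,\qquad\dim\fu+\dim\fn=\dim\g-\dim\g_\mu .$$
Then $E(\nu,\zeta)=\Exp\zeta$ is a generator for any invariant complement $\q\supset\fu$ of $\g_\mu$.
\end{lemma}

\begin{proof}
By dimension, $\fn$ is the orthogonal of $\fu$ in $\q$, so $\fu$ is coisotropic. Conditions i) and ii) are clear. The form $dE\,E^{-1}=\sum_{j\ge0}\ad_\zeta^j\,d\zeta/(j+1)!$ takes values in $\fu$, on which $\nu$ vanishes. Since $\mu$ vanishes on $[\fu,[\fu,\fu]]$,
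$$\langle\mu+\nu,dE\,E^{-1}\rangle=\langle\mu,d\zeta\rangle+\tfrac12\langle\mu,[\zeta,d\zeta]\rangle .$$
Differentiating gives iii).
\end{proof}

\subsection{Case a). Totally isotropic momentum}
Take $\fu=0$. For proper actions with $G_\mu=G$, a tube was first constructed in \cite{Schmah}.

\subsection{Case b). Reductive groups}
The center of $\g$ lies in $\g_\mu$, so we may work in $[\g,\g]$ and assume that $\g$ is semisimple. Then $\g_\mu$ is the centralizer of $\hat\mu$. Let $\hat\mu=\mu_s+\mu_n$ be the Jordan decomposition. Both parts are fixed by $K$. Put $c=1$ in the real case. In the complex case choose $c\in\CC\setminus\{0\}$ so that $\ad_{c\mu_s}$ has no nonzero purely imaginary eigenvalue. The sign of the real part of the eigenvalues of $\ad_{c\mu_s}$ gives a $K$-invariant splitting
$$\g=\g_-\oplus\fl\oplus\g_+ .$$
Here $\fl$ is the centralizer of $\mu_s$. The subalgebra $\g_-$ is normalized by $\fl$ and is Killing-orthogonal to it, and $\dim\g_-=\dim\g_+$.

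The algebra $\fl$ is reductive and $\mu_n\in[\fl,\fl]$. If $\mu_n\neq0$, the Jacobson--Morozov theorem and Morozov's lemma show that
$$\{h\in[\mu_n,\fl]:[h,\mu_n]=2\mu_n\}$$
is a nonempty affine space, and that each of its points forms part of an $\mathfrak{sl}_2$-triple with $\mu_n$. Averaging gives a point $h$ fixed by $K$. If $\mu_n=0$, put $h=0$. Let $\fl=\bigoplus\fl_j$ be the eigenspace decomposition of $\ad_h$. By the representation theory of $\mathfrak{sl}_2$,
$$\g_\mu\subset\fl_{\ge0},\qquad\dim\g_\mu=\dim\fl_0+\dim\fl_1 .$$
Take
$$\fu=\g_-\oplus\fl_{\le-1},\qquad\fn=\g_-\oplus\fl_{\le-2}.$$
Then $[\fu,\fu]\subset\fn$. Also $[\fu,\fn]\subset\g_-\oplus\fl_{\le-3}$, which is orthogonal to $\hat\mu\in\fl_0\oplus\fl_2$. The dimension condition follows from $\dim\fl_j=\dim\fl_{-j}$. So Lemma \ref{sub} applies. The subalgebras $\fl_{\le-1}$ and $\fl_{\le-2}$ are those used to present Slodowy slices as reduced spaces; see \cite{GG}.

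\subsection{Case c). Unitary groups}
We use the Gelfand--Cetlin system of Guillemin and Sternberg \cite{GC}. Identify $\fu(n)^*$ with the Hermitian matrices by $\langle A,\xi\rangle=\mathrm{Im}\,\mathrm{tr}(A\xi)$. We may assume that $\mu$ is diagonal, with distinct entries $\mu_i$, so that $K$ is diagonal. Let $\fu=\q$ be the skew-Hermitian matrices with zero diagonal.

Given $(\nu,\zeta)$, define $\Lambda_k=\mathrm{diag}(\lambda_1^k,\dots,\lambda_k^k)$, with $k$ an upper index, by
$$\Lambda_n=\mu+\nu,\qquad\lambda_i^{k-1}=\lambda_i^k-(\mu_i-\mu_k)|\zeta_{ik}|^2\quad(i<k).$$
Let $A_k$ be the Hermitian $k\times k$ matrix with upper left block $\Lambda_{k-1}$, with trace $\mathrm{tr}\,\Lambda_k$, and with
$$(A_k)_{ik}=(\mu_i-\mu_k)\,\zeta_{ik}\Bigg(\frac{\lambda_i^{k-1}-\lambda_k^k}{\mu_i-\mu_k}\prod_{j<k,\ j\ne i}\frac{\lambda_i^{k-1}-\lambda_j^k}{\lambda_i^{k-1}-\lambda_j^{k-1}}\Bigg)^{1/2}\quad(i<k).$$
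The radicand equals $1$ at the origin. The characteristic polynomials of $A_k$ and $\Lambda_k$ have the same two leading coefficients, and they agree at the $k-1$ points $\lambda_i^{k-1}$. So they are equal. Let $E_k$ be the unitary matrix with positive diagonal such that $E_k^{-1}\Lambda_kE_k=A_k$. It is smooth in $(\nu,\zeta)$ because the eigenvalues are simple. Embed it in $U(n)$ as the upper left block, and put
$$E=E_nE_{n-1}\cdots E_2 .$$
Condition i) is clear, and ii) follows by linearizing $E_k^{-1}\Lambda_kE_k=A_k$.

It suffices to check iii) where all the $\zeta_{ik}$ are nonzero. There $E_k=\delta_kR_k\delta_k^{-1}$, with $R_k\in SO(k)$ and $\delta_k$ diagonal with entries $\zeta_{ik}/|\zeta_{ik}|$ and $1$. Since $dR_k\,R_k^{-1}$ has zero diagonal,
$$\langle\Lambda_k,dE_k\,E_k^{-1}\rangle=\langle\Lambda_k-A_k,d\delta_k\,\delta_k^{-1}\rangle=\sum_{i<k}(\mu_i-\mu_k)|\zeta_{ik}|^2\,d\arg\zeta_{ik}.$$
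The upper left block of $E_k^{-1}\Lambda_kE_k$ is $\Lambda_{k-1}$, so by induction
$$\langle\mu+\nu,dE\,E^{-1}\rangle=\sum_k\langle\Lambda_k,dE_k\,E_k^{-1}\rangle=\tfrac12\langle\mu,[\zeta,d\zeta]\rangle .$$
This proves iii). Since $\det E=1$, the same map serves for $SU(n)$.

\subsection{Case d). Compact groups}
Here $\g_\mu$ is a Cartan subalgebra. Let $\fu=\fn$ be the fixed algebra of a Chevalley involution of $\g$ that acts as $-1$ on $\g_\mu$. It meets $\g_\mu$ trivially, and its dimension is the number of positive roots. The involution sends $\mu$ to $-\mu$, so $\mu$ vanishes on $\fu$. Lemma \ref{sub} applies.

\subsection{Case e). Euclidean groups}
Let $G=SE(d)$ with $d=2$ or $3$, and let $P$ be the restriction of $\mu$ to the translations. If $P\ne0$, the coadjoint orbit has dimension $2(d-1)$. The abelian algebra $\fu=\fn=\ker P$ is $K$-invariant, has dimension $d-1$ and meets $\g_\mu$ trivially. So Lemma \ref{sub} applies.

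If $P=0$, we are in case a) unless $d=3$ and $\mu\ne0$. In that case put the origin at a fixed point of $K$, and take $\fu=\q=\mu^\perp\subset\mathfrak{so}(3)$. Let $\nu'$ be the restriction of $\nu$ to $\mathfrak{so}(3)$. We use the formula for $SO(3)$ from \cite{SS,RT}:
$$E=\Exp\Big(\phi\,\frac{\zeta}{|\zeta|}\Big),\qquad2\sin\frac\phi2=|\zeta|\sqrt{\frac{|\mu|}{|\mu+\nu'|}}.$$
It satisfies i) and ii), and iii) follows from
$$\langle\mu+\nu,dE\,E^{-1}\rangle=|\mu+\nu'|(1-\cos\phi)\,d\arg\zeta=\tfrac12\langle\mu,[\zeta,d\zeta]\rangle .$$
This completes the proof of Proposition \ref{propcases}.

\end{document}
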